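\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title[Counting eigensections by averaging]{Counting eigensections on gradient Ricci shrinkers by averaging over small balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the He--Ou estimate for the spectral counting number of drifted Laplace type operators on vector bundles over gradient Ricci shrinkers. It consists of averaging sections over small balls and applying Bessel's inequality. The proof needs no curvature bound, and gives the optimal exponent with a dimensional constant, as in a recent theorem of He. We also derive the He--Ou dimension estimates for holomorphic forms and pluri-anticanonical sections with polynomial growth, and their existence and embedding results on asymptotically conical K\"ahler Ricci shrinkers.
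\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Hermitian holomorphic vector bundle over a complete K\"ahler manifold $M$ with base point $o$. For $d\geq 0$, we write $\cO_d(E)$ for the space of holomorphic sections $u$ such that
\[
|u(x)|\leq C(1+\dist(o,x))^d
\]
for some constant $C$. Two basic questions are how large this space can be, and whether it is large enough to embed $M$. For functions on manifolds with nonnegative bisectional curvature, sharp dimension estimates can be found in \cite{Ni,Liu}.

We are concerned with gradient Ricci shrinkers, that is, complete connected Riemannian manifolds $(M^n,g)$ with a smooth function $f$ solving
\begin{equation}\label{soliton}
Ric+\n^2f=\tfrac12 g .
\end{equation}
Munteanu and Wang \cite{MW} showed that on a K\"ahler Ricci shrinker the holomorphic functions of a given growth order form a finite dimensional space. He and Ou \cite{HO1,HO2} related holomorphic functions, forms and sections to eigensections of drifted Laplacians, and so reduced the dimension estimates to a count of eigenvalues.

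To state this count, let $E\to M$ be a real or complex vector bundle with a metric and a compatible connection, and let $A$ be a symmetric endomorphism of $E$ which is bounded below. Put $dv_f=e^{-f}dv$. We regard
\[
L=-\Delta+\n_{\n f}+A
\]
as the self-adjoint operator on $L^2(dv_f)$ given by the closure of its quadratic form on compactly supported smooth sections. The \textbf{spectral counting number} $\cN(\lambda)$ is the number of eigenvalues of $L$ not exceeding $\lambda$, with multiplicity. Our main purpose is to give a simple proof of the following estimate.

\begin{thm}\label{main}
Let $(M^n,g,f)$ be a gradient Ricci shrinker, and suppose $\la Au,u\ra\geq-\Lambda|u|^2$ for all $u\in E$. Then $L$ has discrete spectrum contained in $[-\Lambda,\infty)$, and for $\lambda\geq-\Lambda$,
\[
\cN(\lambda)\leq C(n)\rank(E)\,(1+\lambda+\Lambda)^n .
\]
\end{thm}

This contains Theorem 1.1 of He and Ou \cite{HO2}, which assumes bounded curvature and has exponent $n+1$ and a constant depending on the geometry; see Remark \ref{sign} for the hypothesis on $A$. Their proof combines a quantitative version of the frequency estimate of Colding and Minicozzi \cite{CM} with Moser iteration. The form stated above is due to He \cite[Theorem 1.2]{He}, and its exponent is attained on the Gaussian shrinker. He's proof uses a local conformal change of metric, local Sobolev inequalities, Agmon estimates, IMS localization with a packing argument, and the Cheng--Li heat kernel method on small balls. For functions, Yan \cite{Yan} has since proved the Weyl law, by means of curvature radius estimates.

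We replace these steps by one elementary inequality, Proposition \ref{average}. Let $Tv(x)$ be the average of a section $v$ over $B(x,r)$, formed by parallel transport to $x$. For any orthonormal family $v_i$, Bessel's inequality bounds $\sum|Tv_i(x)|^2$ by $\rank(E)/\Vol B(x,r)$, however many sections there are. On the other hand, $Tv_i$ is close to $v_i$ if the energy of $v_i$ is small compared with $r^{-2}$. These two facts limit the size of the family. The eigenvalue equation is never used, and the curvature of $E$ does not appear. Apart from the basic properties of $f$, we quote only an upper and a lower volume bound, and both earlier proofs need such bounds as well.

\begin{remark}
The ingredients have precedents. Averaging by parallel transport was used by Burago, Ivanov, Kurylev and Lu \cite{BIKL} to approximate the spectrum of connection Laplacians on closed manifolds, at scales below the injectivity radius. Our estimate of $v-Tv$ is a pseudo-Poincar\'e inequality \cite{SC}, proved in the same way as the segment inequality of Cheeger and Colding \cite{CC}. Splitting an orthonormal family into a part controlled by Bessel's inequality and a part controlled by energy is in the spirit of Rumin \cite{Ru}. The passage to a Schr\"odinger operator, and the scale $\lambda^{-1/2}$ on the region $f\leq C\lambda$, are as in \cite{He}. Our contribution is to combine them into a direct proof.
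\end{remark}

The dimension estimates of \cite{HO2} follow, with exponent $2m$ in place of $2m+1$.

\begin{cor}\label{forms}
On a gradient K\"ahler Ricci shrinker of complex dimension $m$ with $\kappa:=1+\sup_M|Ric|<\infty$, we have
\[
\dim\cO_d(\Lambda^{p,0})\leq C(m)\rank(\Lambda^{p,0})\,(1+d+p\kappa)^{2m}.
\]
\end{cor}

\begin{cor}\label{anti}
Under the same assumptions, for every integer $q>0$,
\[
\dim\cO_d(K_M^{-q})\leq C(m)\,(1+d+q\kappa)^{2m}.
\]
\end{cor}

We also prove the existence and embedding results of \cite{HO2}, without using a frequency function.

\begin{thm}\label{exist}
Let $(M,g,f)$ be an asymptotically conical gradient K\"ahler Ricci shrinker. There is $\bar q$ such that, for each $q\geq\bar q$ and some $d=d(M,g,q)$, the space $\cO_d(K_M^{-q})$ separates points and tangents.
\end{thm}

\begin{cor}\label{embed}
In Theorem \ref{exist} one can choose $d$ so that the Kodaira map of $\cO_d(K_M^{-q})$ is a holomorphic embedding into a complex projective space.
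\end{cor}

\begin{remark}
Quasi-projectivity was proved by Conlon, Deruelle and Sun \cite{CDS} in the asymptotically conical case, and by Sun and Zhang \cite{SZ} in general. For Theorem \ref{exist} we follow the idea in \cite[Section 3]{SZ}: expand sections in Fourier series, and spread a local embedding by the flow. Growth estimates for homogeneous functions and sections also appear in \cite{LZ,EZ}. We claim no novelty for this method.
\end{remark}

Section \ref{sec:count} contains the whole proof of Theorem \ref{main}. The two dimension estimates are derived in Section \ref{sec:hol}, and Section \ref{sec:exist} treats existence and embedding.

\section{The spectral counting number}\label{sec:count}

\subsection{Preliminaries and volume comparison}
Let $S$ be the scalar curvature, which is nonnegative by \cite{Chen}. With the usual normalization of $f$,
\begin{equation}\label{ident}
|\n f|^2+S=f,\qquad \Delta f+S=\tfrac n2 .
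\end{equation}
In particular $S\leq f$ and $|\n f|\leq\sqrt f$, so $\sqrt f$ is $\frac12$-Lipschitz. By \cite{CZ}, $f$ is proper, and $1+f$ is comparable to $(1+\dist(o,\cdot))^2$. Define the entropy $\mu$ by $e^\mu=(4\pi)^{-n/2}\int_Mdv_f$. We use the following volume bounds, in the form given by Li and Wang \cite[Lemmas 2.1, 2.2 and Theorem 9.1]{LW}:
\begin{align}
\Vol\{f\leq t\}&\leq C(n)e^\mu t^{n/2} &&\text{if } t\geq1,\label{upper}\\
\Vol B(x,r)&\geq c(n)e^\mu r^n &&\text{if } S\leq r^{-2}\text{ on }B(x,r).\label{lower}
\end{align}

Integrals are taken with respect to the Riemannian measure unless $dv_f$ is written. If $y$ is not in the cut locus of $x$, let $\gamma_{xy}:[0,1]\to M$ be the minimizing geodesic from $x$ to $y$, and let $P_{xy}:E_y\to E_x$ be parallel transport along it. Both depend smoothly on $(x,y)$, and the excluded pairs have measure zero.

The next lemma is a form of the comparison theorem of Wei and Wylie \cite{WW}. Set $C_1=2^ne^2$.

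\begin{lem}\label{compare}
Suppose $|\n f|\leq 1/r$ on $B(x,2r)$. For $0<\rho\leq2r$, $\frac12\leq s\leq1$ and any Borel function $F\geq0$,
\[
\int_{B(x,\rho)}F(\gamma_{xy}(s))\,dy\leq C_1\int_{B(x,s\rho)}F(z)\,dz .
\]
In particular, $\Vol B(x,2r)\leq C_1\Vol B(x,r)$.
\end{lem}

\begin{proof}
Let $\sigma$ be a unit speed geodesic from $x$, let $\mathcal A(t)$ be the volume density along $\sigma$ in polar coordinates, and put $\phi=f\circ\sigma$. By \eqref{soliton}, $-Ric(\sigma',\sigma')\leq\phi''$. For $t<2r$ before the cut point, the second variation formula with linear test fields gives
\begin{align*}
(\log\mathcal A)'(t)-\frac{n-1}{t}
&\leq-\frac1{t^2}\int_0^t\tau^2Ric(\sigma',\sigma')\,d\tau
\leq\frac1{t^2}\int_0^t\tau^2\phi''\,d\tau\\
&=\phi'(t)-\frac2{t^2}\int_0^t\tau\phi'\,d\tau\leq\frac2r .
\end{align*}
Hence $\mathcal A(t)\leq2^{n-1}e^2\mathcal A(st)$. Multiply by $F(\sigma(st))$, integrate in $t$ and over all directions, and substitute $t'=st$. This proves the inequality. For the last assertion take $F=1$, $\rho=2r$ and $s=\frac12$.
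\end{proof}

\subsection{An inequality for orthonormal sections}

\begin{prop}\label{average}
Let $\Omega\subset M$ be compact, and suppose $|\n f|\leq1/r$ on its $3r$-neighborhood. Write $V(x)=\Vol B(x,r)$. If $v_1,\dots,v_N$ are smooth sections of $E$, orthonormal in $L^2(dv)$, then
\[
\sum_{i=1}^N\int_\Omega|v_i|^2\leq2\rank(E)\int_\Omega\frac{dx}{V(x)}+2C_1^2r^2\sum_{i=1}^N\int_M|\n v_i|^2 .
\]
\end{prop}

\begin{proof}
Define
\[
Tv(x)=\frac1{V(x)}\int_{B(x,r)}P_{xy}v(y)\,dy .
\]
For a unit vector $e\in E_x$, the number $\la Tv(x),e\ra$ is the $L^2$ inner product of $v$ with the section $y\mapsto V(x)^{-1}\mathbf 1_{B(x,r)}(y)P_{xy}^{-1}e$, whose squared norm is $1/V(x)$. Apply Bessel's inequality and sum over an orthonormal basis of $E_x$ to get
\begin{equation}\label{bessel}
\sum_{i=1}^N|Tv_i(x)|^2\leq\frac{\rank(E)}{V(x)} .
\end{equation}
Since $|v|^2\leq2|Tv|^2+2|v-Tv|^2$, it remains to show that
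\begin{equation}\label{poincare}
\int_\Omega|v-Tv|^2\leq C_1^2r^2\int_M|\n v|^2 .
\end{equation}

Put $F=|\n v|^2/V$. If $x\in\Omega$ and $z\in B(x,r)$, then $V(z)\leq\Vol B(x,2r)\leq C_1V(x)$. Integrating $\n v$ along $\gamma_{xy}$ and using the Cauchy--Schwarz inequality, we find
\begin{align*}
|v(x)-Tv(x)|^2
&\leq\frac{r^2}{V(x)}\int_{B(x,r)}\int_0^1|\n v|^2(\gamma_{xy}(s))\,ds\,dy\\
&\leq C_1r^2\int_0^1\int_{B(x,r)}F(\gamma_{xy}(s))\,dy\,ds .
\end{align*}
Let $U$ be the set of pairs $(x,y)$ of points in the $r$-neighborhood of $\Omega$ with $\dist(x,y)<r$. For $s\geq\frac12$, Lemma \ref{compare} and Fubini's theorem give
\[
\iint_UF(\gamma_{xy}(s))\,dy\,dx\leq C_1\int_M\int_{B(x,r)}F(z)\,dz\,dx=C_1\int_MFV=C_1\int_M|\n v|^2 .
\]
The same bound holds for $s\leq\frac12$, because $U$ is symmetric and $\gamma_{xy}(s)=\gamma_{yx}(1-s)$. This proves \eqref{poincare}.
\end{proof}

\subsection{Proof of the counting estimate}

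\begin{proof}[Proof of Theorem \ref{main}]
Clearly $L\geq-\Lambda$. Suppose that the spectral subspace of $L$ for $(-\infty,\lambda]$ has dimension at least $N$. Approximating in the form norm and orthonormalizing, we obtain compactly supported smooth sections $u_1,\dots,u_N$, orthonormal in $L^2(dv_f)$, with $\int\la Lu_i,u_i\ra\,dv_f\leq\lambda+1$.

The sections $v_i=e^{-f/2}u_i$ are orthonormal in $L^2(dv)$. Integration by parts and \eqref{ident} give
\begin{equation}\label{conj}
\begin{split}
\int|\n u_i|^2dv_f&=\int|\n v_i|^2+\left(\tfrac14|\n f|^2-\tfrac12\Delta f\right)|v_i|^2\\
&=\int|\n v_i|^2+\tfrac14(f+S-n)|v_i|^2 .
\end{split}
\end{equation}
With $a=1+\lambda+\Lambda+\frac n4$, it follows that
\[
\int|\n v_i|^2+\frac14\int f|v_i|^2\leq a .
\]
Thus each $v_i$ has energy at most $a$, and has at least half of its mass in $\Omega=\{f\leq8a\}$.

Take $r=(3C_1\sqrt a)^{-1}$. On the $3r$-neighborhood of $\Omega$ we have $\sqrt f\leq\sqrt{8a}+\frac12\leq1/r$, hence $|\n f|\leq1/r$ and $S\leq r^{-2}$. Proposition \ref{average} now reads
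\[
\frac N2\leq2\rank(E)\int_\Omega\frac{dx}{V(x)}+\frac29N .
\]
Absorbing the last term and using \eqref{lower}, we obtain
\begin{equation}\label{refined}
N\leq C(n)\rank(E)\,e^{-\mu}a^{n/2}\Vol\{f\leq8a\} .
\end{equation}
By \eqref{upper}, $N\leq C(n)\rank(E)\,a^n$. So all these spectral subspaces are finite dimensional, the spectrum is discrete, and the estimate follows from $a\leq(1+\frac n4)(1+\lambda+\Lambda)$.
\end{proof}

\begin{remark}
If $\Vol\{f\leq t\}\leq c_0t^{\beta/2}$ for $t\geq1$, then \eqref{refined} gives the exponent $(n+\beta)/2$ of \cite{He}, with constant $C(n,\beta)c_0e^{-\mu}$. In the bounded curvature setting of \cite{HO2}, Lemma \ref{compare} may be replaced by the usual Bishop--Gromov comparison, and \eqref{upper}, \eqref{lower} by the volume bounds of \cite{CZ,CN} used there.
\end{remark}

\begin{remark}\label{sign}
The standing assumption in \cite[Section 2.1]{HO2} is $|\la Au,u\ra|\leq\Lambda|u|^2$, together with $\lambda_1(L)+\Lambda\geq\frac12$. The statement of their Theorem 1.1 displays only the upper bound on $A$, but the lower bound is the one used, and it cannot be omitted. Indeed, on the Gaussian shrinker $\mathbb R^4$, take distinct points $x_1,\dots,x_N$ in the unit ball and set
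\[
w=\sum_j(\epsilon^2+|x-x_j|^2)^{-1},\qquad A=\Delta w/w\leq0 .
\]
By \eqref{conj}, the quadratic form of $L$ at $e^{f/2}w\eta$ equals $\int w^2\big(|\n\eta|^2+(\frac f4-1)\eta^2\big)$. Hence $\lambda_1(L)\geq-1$, and $\Lambda=\frac32$ satisfies both displayed conditions. Yet fixed disjoint cutoffs $\eta_j$ around the points $x_j$ make the form negative as $\epsilon\to0$, so $\cN(0)\geq N$ with $N$ arbitrary.
\end{remark}

\section{Holomorphic forms and sections}\label{sec:hol}

\subsection{Homogeneous sections}
From now on the shrinker is K\"ahler, $n=2m$, and $\kappa=1+\sup_M|Ric|$ is finite. Let $E$ be $\Lambda^{p,0}$ or $K_M^{-q}$, and put $\ell=p$ or $\ell=mq$ respectively. A Hermitian endomorphism $H$ of $T^{1,0}M$ acts on $E$ as a derivation, written $H\cdot u$, and $|H\cdot u|\leq\ell|H||u|$.

The vector field $X=\n f$ is complete and real holomorphic, and we denote its flow by $\psi_t$. Fix $R=1+2\sup_MS$ and $D=\{f\leq R\}$. By \eqref{ident}, $Xf\leq f$ everywhere, and $Xf\geq f/2$ where $f\geq R$. Consequently the backward flow carries every point into the compact set $D$ and keeps it there. Moreover, $M\setminus D$ consists of the points $\psi_t(x)$ with $x\in\partial D$ and $t>0$, and for these
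\begin{equation}\label{flow}
Re^{t/2}\leq f(\psi_t(x))\leq Re^t .
\end{equation}

The flow of $JX$ consists of holomorphic isometries which preserve $f$ and fix a minimum point of $f$. Its closure in the isometry group is therefore a compact torus $\mathbb T$, possibly trivial, with the same properties. For a holomorphic section $u$ and a character $\chi$ of $\mathbb T$, set
\[
u_\chi=\int_{\mathbb T}\overline{\chi(\tau)}\,\tau^*u\,d\tau .
\]
This section is holomorphic and satisfies $\tau^*u_\chi=\chi(\tau)u_\chi$. On holomorphic sections $\cL_{JX}=\sqrt{-1}\cL_X$, so $\cL_Xu_\chi=wu_\chi$ for some $w\in\mathbb R$. We call a holomorphic section with this last property \textbf{homogeneous of weight $w$}. By Fej\'er's theorem on $\mathbb T$, the section $u$ is a locally uniform limit of finite linear combinations of the $u_\chi$. The derivatives converge too, by the Cauchy estimates.

\begin{lem}\label{homog}
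A nonzero homogeneous section $u$ of weight $w$ has polynomial growth. If $u\in\cO_d(E)$, then $u$ is an eigensection of $-\Delta+\n_{\n f}$ with eigenvalue at most $d+2\ell\kappa$.
\end{lem}

\begin{proof}
The formula for the Lie derivative of a tensor and the Bochner formula for a holomorphic tensor give
\begin{equation}\label{tensor}
\n_Xu=wu+\n^2f\cdot u,\qquad-\Delta u=Ric\cdot u .
\end{equation}
The operator norm of $\n^2f$ is at most $\kappa$. Integrating the first equation along the flow, we get
\[
e^{(w-\ell\kappa)t}|u|(x)\leq|u|(\psi_t(x))\leq e^{(w+\ell\kappa)t}|u|(x),\qquad t\geq0 .
\]
The upper bound and \eqref{flow} show that $u$ grows polynomially. If $u\in\cO_d(E)$, apply the lower bound at a point where $u\neq0$. Since $f\circ\psi_t\leq e^tf$, it yields $w\leq d/2+\ell\kappa$.

Adding the two equations in \eqref{tensor} and using \eqref{soliton}, we find $(-\Delta+\n_X)u=\lambda u$, where $\lambda=w-p/2$ for forms and $\lambda=w+mq/2$ for $K_M^{-q}$. In both cases $\lambda\leq d+2\ell\kappa$. Finally, $u\in L^2(dv_f)$ by its growth, and for any cutoff function $\eta$,
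\[
\int|\n(\eta u)|^2dv_f=\int(\lambda\eta^2+|\n\eta|^2)|u|^2dv_f .
\]
Letting $\eta\to1$ with $|\n\eta|\leq1$ shows that $u$ lies in the form domain, so it is an eigensection.
\end{proof}

\subsection{The dimension estimates}

\begin{proof}[Proof of Corollaries \ref{forms} and \ref{anti}]
Let $\mathcal E$ be the span of the eigensections of $-\Delta+\n_{\n f}$ with eigenvalue at most $d+2\ell\kappa$. If $u\in\cO_d(E)$, then each $u_\chi$ belongs to $\cO_d(E)$, because $\mathbb T$ preserves $f$ and the metric of $E$. Lemma \ref{homog} gives $u_\chi\in\mathcal E$. As $\mathcal E$ is finite dimensional, it is closed under locally uniform limits, so $u\in\mathcal E$. Theorem \ref{main} with $A=0$ now gives
\[
\dim\cO_d(E)\leq C(m)\rank(E)(1+d+2\ell\kappa)^{2m}.\qedhere
\]
\end{proof}

\section{Existence of sections with polynomial growth}\label{sec:exist}

Assume now that $M$ is asymptotically conical. We use only the consequence that $Ric\to0$ at infinity. Then Section \ref{sec:hol} applies, and $f$ is strictly plurisubharmonic outside a compact set. Composing $f$ with a suitable convex function gives a plurisubharmonic exhaustion of $M$.

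We need two classical theorems. The first is H\"ormander's theorem, in the form of \cite[Corollary 5.3]{Dem}. Let $(M,\omega)$ be a K\"ahler manifold with a plurisubharmonic exhaustion, and let $G$ be a line bundle with a possibly singular metric of curvature at least $\omega$. Then every $\dbar$-closed $G$-valued $(m,1)$-form in $L^2$ is $\dbar$ of an $(m,0)$-form in $L^2$. The second is Grauert's theorem \cite{Gr,Na}: a complex manifold with an exhaustion that is strictly plurisubharmonic outside a compact set is holomorphically convex.

\begin{lem}\label{jets}
There is $q_0$ such that, for $q\geq q_0$ and distinct $x,y\in D$, any $1$-jets of $K_M^{-q}$ at $x$ and $y$ are attained by a finite sum of homogeneous sections.
\end{lem}

\begin{proof}
Use finitely many charts and cutoff functions covering $D$. They provide, for each $x\in D$, a compactly supported function $\varphi_x$ which is smooth off $x$, equals $(m+1)\log|z-z(x)|^2$ near $x$, and satisfies $\sqrt{-1}\partial\dbar\varphi_x\geq-C\omega$ with $C$ independent of $x$. Multiply the induced metric of $G=K_M^{-q-1}$ by $e^{-(q+1)f-\varphi_x-\varphi_y}$. By \eqref{soliton} the new curvature is at least $(\frac{q+1}2-2C)\omega$, which is at least $\omega$ for $q\geq q_0$.

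Choose a compactly supported smooth section $s$ of $K_M\otimes G=K_M^{-q}$ that is holomorphic near $x$ and $y$ and has the given jets. Solve $\dbar s'=\dbar s$ in $L^2$. The singular weight forces $s'$ to vanish to second order at $x$ and $y$, so the holomorphic section $s-s'$ has the given jets. By Fej\'er approximation, the jets of finite sums of homogeneous sections form a dense linear subspace of the finite dimensional space of all pairs of jets. They therefore fill that space.
\end{proof}

The following is a more precise version of Theorem \ref{exist}.

\begin{thm}\label{exist2}
For each $q\geq2q_0$ there is $d$ with the following property. Given distinct $x,y\in M$, every $1$-jet at $x$ is attained by some $u\in\cO_d(K_M^{-q})$ with $u(y)=0$.
\end{thm}

\begin{proof}
First let $q\geq q_0$. By Lemma \ref{jets}, each $x\in D$ has a neighborhood which is embedded in a projective space by finitely many homogeneous sections. Cover $D$ by finitely many such open sets $U_j$. The set $(D\times D)\setminus\bigcup_j(U_j\times U_j)$ is compact and misses the diagonal. Separating two points is an open condition, so finitely many further homogeneous sections separate all pairs in this set. Together, these sections span a finite dimensional space $W_q$ which has no base points on $D$ and separates points and tangents there.

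The biholomorphisms $\psi_t$ preserve $W_q$, and any two points are carried into $D$ by $\psi_{-t}$ for large $t$. Hence $W_q$ has the same properties on all of $M$. By Lemma \ref{homog}, its elements have polynomial growth of bounded order.

Now let $q\geq2q_0$. Choose $s\in W_{q_0}$ with $s(x)\neq0$ and $s(y)=0$. The products $ss'$ with $s'\in W_{q-q_0}$ vanish at $y$ and attain every $1$-jet at $x$. Their growth order is bounded independently of $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{embed}]
For large $d$, the Kodaira map $\mathcal K$ of $\cO_d(K_M^{-q})$ is an injective holomorphic immersion, by Corollary \ref{anti} and Theorem \ref{exist2}. It remains to make it a homeomorphism onto its image.

The orbit $\psi_t(x)$ of a point $x\in\partial D$ is unbounded. By holomorphic convexity, some holomorphic function is nonconstant on it. By Fej\'er approximation, so is some homogeneous function $h$. Since $h(\psi_t(x))=e^{wt}h(x)$ stays bounded as $t\to-\infty$, we have $h(x)\neq0$ and $w>0$. Finitely many such functions $h_1,\dots,h_l$ have no common zero on the compact set $\partial D$. Then $\sum|h_j|^2$ is proper, by \eqref{flow}.

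Increase $d$ so that $\cO_d(K_M^{-q})$ contains $W_q$ and all the spaces $h_jW_q$. Suppose $\mathcal K(x_i)\to\mathcal K(x)$, and pick $s\in W_q$ with $s(x)\neq0$. Each $h_j=(h_js)/s$ is a ratio of homogeneous coordinates, so $h_j(x_i)\to h_j(x)$. Thus the sequence $x_i$ is bounded, and the injectivity of $\mathcal K$ implies $x_i\to x$.
\end{proof}

\end{document}
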